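\documentclass[12pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\mH}{\mathbb H}
\newcommand{\tX}{\tilde X}
\newcommand{\G}{\mathcal G}
\newcommand{\dlim}{\varinjlim}
\newcommand{\Fix}{\operatorname{Fix}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]

\title{A short proof of rigidity for geometric amalgamations of free groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lafont's theorem that every isomorphism between
fundamental groups of simple, thick, 2-dimensional hyperbolic P-manifolds is
induced by a homeomorphism, and of the resulting diagram rigidity theorem. A
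parity argument identifies the groups of the surface pieces as the maximal
stabilizers of nonzero classes in $H^2_c(\tX;\mF_2)$. Neither the boundary at
infinity nor JSJ theory is needed.
\end{abstract}

\section{Introduction.}

This paper concerns spaces made by gluing compact surfaces along their boundary
circles, at least three at a time. The gluing is recorded by a diagram of
groups, called a {\it geometric amalgamation of free groups}. Lafont \cite{La}
showed that the fundamental group remembers the diagram:

\begin{Thm}[Diagram rigidity]\label{diagram}
Two geometric amalgamations of free groups are isomorphic if and only if their
direct limits are isomorphic.
\end{Thm}

The terms are defined in Section 2. The statement follows from the main result
of \cite{La}, which is about the spaces themselves:

\begin{Thm}[Topological rigidity]\label{top}
If $X_1$ and $X_2$ are simple, thick, 2-dimensional hyperbolic P-manifolds, then
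every isomorphism $\phi:\pi_1(X_1)\to\pi_1(X_2)$ is induced by a homeomorphism
$X_1\to X_2$.
\end{Thm}

Taking the two spaces to be equal gives:

\begin{Cor}
For such a space $X$, every element of $\operatorname{Out}(\pi_1(X))$ is
represented by a self-homeomorphism of $X$.
\end{Cor}

The difficulty is to show that $\phi$ respects the decomposition into surfaces.
Lafont does this in the boundary at infinity, by determining which points are
centers of embedded tripods and which pairs of those points separate. One can
instead identify the decomposition with the canonical JSJ splitting (see
\cite[Remark 2.8]{DST}). The work is then done by Bowditch's theory of local cut
points \cite{Bo}, or by general JSJ theory \cite{GL}.

Our proof replaces all of this by one observation (Proposition \ref{key}):
{\it a subgroup of $\pi_1(X)$ is conjugate into the group of one of the surfaces
exactly when it fixes a nonzero element of $H^2_c(\tX;\mF_2)$.} Apart from basic
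facts on graphs of spaces and cohomology, we quote only Nielsen's theorem on maps
of a single surface. It enters after the two decompositions have been matched.

Invariant subspaces of this cohomology group were studied by Farrell \cite{Fa},
and locally finite 2-cycles are an established tool in the large-scale geometry
of 2-complexes \cite{BKS}. The half-planes below, and the idea of making a detour
through a third branch, appear in \cite[proof of Proposition 3.2]{La}, where they
produce paths at infinity. We do not know an earlier source for Proposition
\ref{key}. No result of \cite{La} is used.

\section{Some preliminaries.}

We first describe the spaces, their universal covers, and the diagrams. Surfaces
are not assumed to be orientable.

\begin{Def}
Take a nonempty finite disjoint union $Y$ of circles, and finitely many compact
connected surfaces with nonempty boundary and negative Euler characteristic.
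Attach every boundary component to a circle of $Y$ by a homeomorphism, so that
each circle receives at least three boundary components. The resulting space $X$,
if connected, is a {\it surface amalgam}.
\end{Def}

A {\it simple, thick, 2-dimensional hyperbolic P-manifold} is a surface amalgam
whose surfaces are embedded, with a metric making each of them hyperbolic with
geodesic boundary. We will prove Theorem \ref{top} for all surface amalgams. We
view $\Gamma=\pi_1(X)$ as the deck group of the universal cover $\tX$. Thus a map
{\it induces} $\phi$ if it has a lift $F$ which is $\phi$-equivariant, meaning
that $F(gx)=\phi(g)F(x)$ for all $g$ and $x$.

The space $X$ is a graph of aspherical spaces with $\pi_1$-injective edge maps,
so $\tX$ has the following standard description \cite{SW}. It is contractible,
and is a union of copies of the universal covers of the circles, which we call
{\it lines}, and of the surfaces, which we call {\it chambers}. The graph $T$
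whose vertices are the lines and chambers, with an edge for each inclusion
$\ell\subset C$, is a tree (the Bass--Serre tree). Writing $\Gamma_\ell$ and
$\Gamma_C$ for the stabilizers, we have:
\begin{itemize}
\item $\Gamma_\ell$ is infinite cyclic, while $\Gamma_C$ is the fundamental group
of the compact surface $C/\Gamma_C$, and so is free of rank at least two;
\item $\Gamma_\ell\leq\Gamma_C$ whenever $\ell\subset C$, since the attaching
maps are homeomorphisms;
\item every line lies in at least three chambers.
\end{itemize}
The tree can be recovered from the chamber stabilizers. To make this precise, let
$\Fix(g)$ denote the set of chambers preserved by $g\in\Gamma$, and call the set
of chambers containing $\ell$ the {\it star} of $\ell$.

\begin{Lem}\label{tree}
\begin{enumerate}
\item If $\Gamma_C\leq\Gamma_{C'}$, then $C=C'$.
\item The stars of lines are exactly the sets $\Fix(g)$, $g\neq1$, which have at
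least two elements.
\end{enumerate}
\end{Lem}

\begin{proof}
A group fixing two vertices of $T$ fixes the path between them. It therefore
preserves a line, and is cyclic. This gives (1), and shows that an element $g$
with $|\Fix(g)|\geq2$ lies in some $\Gamma_\ell$.

It remains to check that $\Fix(g)$ is the star of $\ell$ whenever
$1\neq g\in\Gamma_\ell$. It contains the star. If it were larger, $g$ would
preserve a chamber $C\supset\ell$ and a second line $\ell'\subset C$. Give
$C/\Gamma_C$ a hyperbolic metric with geodesic boundary, so that
$C\subset\mH^2$. Then $g$ is an isometry of $\mH^2$ with two distinct translation
axes $\ell$ and $\ell'$, which is impossible.
\end{proof}

The classical fact about surfaces that we need is the following case of
\cite[Theorem 13.1]{He}.

\begin{Thm}[Nielsen]\label{nielsen}
Let $S,S'$ be compact connected surfaces with nonempty boundary and negative
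Euler characteristic. If a map $f:S\to S'$ induces an isomorphism of fundamental
groups and restricts to a homeomorphism $\partial S\to\partial S'$, then $f$ is
homotopic rel $\partial S$ to a homeomorphism.
\end{Thm}

We now turn to the diagrams.

\begin{Def}
A {\it geometric amalgamation of free groups} is the diagram $\G$ of a surface
amalgam $X$. It has a vertex $v$ for each circle and each surface, labelled by
the fundamental group $G_v$. Each boundary component gives an edge $e$, directed
from its circle $e_-$ to its surface $e_+$, and labelled by the induced injection
$\phi_e:G_{e_-}\to G_{e_+}$. The {\it direct limit} $\dlim\G$ is the fundamental
group of this graph of groups, that is, $\pi_1(X)$.
\end{Def}

The maps $\phi_e$ are determined by $X$ only up to conjugation. Accordingly, an
{\it isomorphism} of diagrams has its usual meaning for graphs of groups. It
consists of an isomorphism of the directed graphs and isomorphisms of
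corresponding vertex groups, which commute with each edge map up to an inner
automorphism of the target.

The identification $\dlim\G=\pi_1(X)$ is the one used throughout \cite{La}. It
agrees with the colimit in the category of groups when the graph is a tree. In
general the categorical colimit omits the stable letters, and Theorem
\ref{diagram} would be false for it. Indeed, take $k\geq3$ pairs of pants, each
with group $F(a,b)$, and map three copies of $\mZ$ to $a$, $b$ and $ab$ in each
of them. The categorical colimit is $F(a,b)$ for every $k$.

We end the section by deducing the first theorem from the second.

\begin{proof}[Proof of Theorem \ref{diagram}]
Isomorphic graphs of groups have isomorphic fundamental groups. Conversely, if
$\dlim\G_1\cong\dlim\G_2$, then Theorem \ref{top} for surface amalgams gives a
homeomorphism $X_1\to X_2$. It takes $Y_1$ to $Y_2$, as these are the sets of
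non-manifold points. Cutting along them, we get homeomorphisms between the
circles and between the surfaces, compatible with the attaching maps. The induced
maps on fundamental groups form an isomorphism $\G_1\to\G_2$.
\end{proof}

\section{Topological rigidity.}

Let $X$ be a surface amalgam. Triangulate it with $Y$ as a subcomplex, lift the
triangulation to $\tX$, and put
$$V=H^2_c(\tX;\mF_2).$$
Explicitly, the finite sets of triangles in $\tX$ form an $\mF_2$-vector space
under symmetric difference. For an edge $e$, let $\delta e$ be the set of
triangles containing $e$. Then $V$ is the quotient of this vector space by the
span of the $\delta e$, and $\Gamma$ acts on it by $g[A]=[gA]$. When two amalgams
are present, we distinguish their data by subscripts. It is well known that $V$
depends only on the group:

\begin{Lem}\label{inv}
Let $\phi:\Gamma_1\to\Gamma_2$ be an isomorphism. A subgroup $H\leq\Gamma_1$
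fixes a nonzero element of $V_1$ if and only if $\phi(H)$ fixes a nonzero element
of $V_2$.
\end{Lem}

\begin{proof}
As the $X_i$ are aspherical, $\phi$ is induced by a homotopy equivalence. As they
are compact, its $\phi$-equivariant lift $f:\tX_1\to\tX_2$ is a proper homotopy
equivalence. Hence $f^*:V_2\to V_1$ is an isomorphism, and
$f^*(\phi(g)m)=gf^*(m)$ for all $g\in\Gamma_1$ and $m\in V_2$.
\end{proof}

We test elements of $V$ against cycles. A {\it cycle} is a possibly infinite set
$Z$ of triangles such that each edge lies in an even number of them. For a finite
set $A$ of triangles, write $Z\cdot A=|Z\cap A|\bmod 2$. The cycle condition says
that $Z\cdot\delta e=0$ for all $e$, so the cycles are precisely the linear
functionals on $V$. Therefore
\begin{equation}\label{dual}
[A]=[A']\quad\Longleftrightarrow\quad
Z\cdot A=Z\cdot A'\ \text{ for every cycle }Z.
\end{equation}
An edge not contained in a line lies in exactly two triangles, so a cycle
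contains all or none of the triangles of any chamber. We may thus regard a cycle
as {\it a set of chambers such that each line lies in an even number of them}.

Given $\ell\subset C$, we build a {\it half-plane} $P(\ell,C)$ as follows. Start
with $C$. Along each boundary line of $C$ other than $\ell$, add one further
chamber. Do the same along the remaining boundary lines of the chambers just
added, and continue indefinitely. Since $T$ is a tree, the resulting set
$P(\ell,C)$ of chambers lies in the component of $T-\ell$ containing $C$. The
line $\ell$ lies in exactly one of its members, and every other line lies in zero
or two.

We can now prove the main step.

\begin{Prop}\label{key}
A subgroup $H\leq\Gamma$ fixes a nonzero element of $V$ if and only if it
preserves a chamber.
\end{Prop}

\begin{proof}
Suppose that $H$ preserves $C$. By (\ref{dual}), the individual triangles of $C$
all represent the same class $m\in V$, so $H$ fixes $m$. Choose a line
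$\ell\subset C$ and a second chamber $C'\supset\ell$. Then
$P(\ell,C)\cup P(\ell,C')$ is a cycle containing $C$, so $m\neq0$.

Conversely, suppose that $H$ fixes $[A]\neq0$, and choose a cycle $Z$ with
$Z\cdot A=1$. Fix a chamber $C_0$. Let $B\subset T$ be a closed ball about $C_0$,
of even radius $r$, containing the chamber of each triangle of $A$. We claim that
$$d_T(C_0,hC_0)\leq 2r\qquad\text{for all }h\in H.$$

If this fails for some $h$, then the distance, being even, is at least $2r+2$.
On the path from $C_0$ to $hC_0$, the vertex at distance $r+1$ from $C_0$ is a
line $\ell$ lying in neither $B$ nor $hB$. So $B$ and $hB$ lie in different
components $U$ and $U'$ of $T-\ell$. Since $\ell$ lies in at least three
chambers, there is a chamber $D\supset\ell$ outside $U\cup U'$.

Let $Z_U$ be the set of chambers of $Z$ lying in $U$. A line other than $\ell$
has its whole star in one component of $T-\ell$, so it lies in an even number of
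members of $Z_U$. If the same holds for $\ell$, put $Z'=Z_U$; otherwise put
$Z'=Z_U\cup P(\ell,D)$. In both cases $Z'$ is a cycle which agrees with $Z$ in
$U$ and has no chamber in $U'$. Thus
$$Z'\cdot A=1,\qquad Z'\cdot hA=0.$$
This contradicts $[hA]=[A]$, and proves the claim.

The orbit $HC_0$ therefore spans a subtree of finite diameter, and $H$ fixes the
center of this subtree. As $H$ does not interchange lines and chambers, it fixes
a vertex of $T$. If that vertex is a line, $H$ also preserves each chamber
containing it.
\end{proof}

\begin{Cor}\label{match}
For every isomorphism $\phi:\Gamma_1\to\Gamma_2$ there is a $\phi$-equivariant
isomorphism of trees $\tau:T_1\to T_2$ taking chambers to chambers and lines to
lines.
\end{Cor}

\begin{proof}
By Proposition \ref{key} and Lemma \ref{tree}(1), the map $C\mapsto\Gamma_C$ is a
bijection from the chambers to the subgroups which are maximal among those fixing
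a nonzero element of $V$. By Lemma \ref{inv}, the rule
$\Gamma_{\tau C}=\phi(\Gamma_C)$ thus defines a bijection $\tau$ from the
chambers of $\tX_1$ to those of $\tX_2$. It is equivariant because
$\Gamma_{gC}=g\Gamma_Cg^{-1}$. Hence $\tau(\Fix(g))=\Fix(\phi(g))$, and by Lemma
\ref{tree}(2), $\tau$ maps stars bijectively to stars. A line is determined by
its star, so this extends $\tau$ to the required isomorphism.
\end{proof}

All that is left is to realize $\tau$ by a homeomorphism.

\begin{proof}[Proof of Theorem \ref{top}]
We construct a $\phi$-equivariant homeomorphism $F:\tX_1\to\tX_2$, first on the
lines and then on the chambers.

Choose one line $\ell$ in each $\Gamma_1$-orbit. A generator $g$ of $\Gamma_\ell$
translates $\ell$, and $\phi(g)$ translates $\tau\ell$, so there is a
homeomorphism $\ell\to\tau\ell$ conjugating the first translation to the second.
Extending by equivariance defines $F$ on all the lines.

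Now choose one chamber $C$ in each orbit. So far $F$ maps $\partial C$
homeomorphically onto $\partial(\tau C)$. Since $\Gamma_C$ permutes the simplices
of $C$ freely and $\tau C$ is contractible, this map extends, one orbit of
simplices at a time, to a map $C\to\tau C$ which is equivariant for
$\phi:\Gamma_C\to\Gamma_{\tau C}$. The quotient map
$C/\Gamma_C\to\tau C/\Gamma_{\tau C}$ is an isomorphism on fundamental groups and
a homeomorphism on boundaries. By Theorem \ref{nielsen} it is homotopic rel
boundary to a homeomorphism. Lifting the homotopy, we obtain an equivariant
homeomorphism $C\to\tau C$ which agrees with $F$ on $\partial C$. Take this as
$F|_C$, and extend to the other chambers by equivariance.

The chambers form locally finite closed covers of the $\tX_i$, they meet only
along lines, and $\tau$ matches their incidences. So $F$ is a $\phi$-equivariant
homeomorphism, and it descends to a homeomorphism $X_1\to X_2$ inducing $\phi$.
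\end{proof}

\section{Concluding remarks.}

In Section 3, the existence of a third chamber along each line was used once, to
choose $D$. Without it Proposition \ref{key} fails: for a closed hyperbolic
surface divided along simple closed geodesics, $V=\mF_2$ is fixed by the whole
group.

The proof of Proposition \ref{key} does not depend on the dimension. With
$n$-simplices in place of triangles and $H^n_c$ in place of $H^2_c$, it applies
to the simple, thick hyperbolic P-manifolds of dimension $n\geq3$ studied in
\cite{La2}. On the other hand, it does depend on the group action. The longer
analysis in \cite{La} also shows that arbitrary quasi-isometries preserve the
pattern of chambers, which is not needed for the theorems above.

For a general graph of free groups with cyclic edge groups, the 2-cycles are less
easy to describe. This suggests:

\vskip 5pt

\noindent {\bf Question:} For which one-ended hyperbolic groups $\Gamma$ of this
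kind can the JSJ splitting be recovered from the stabilizers of elements of
$H^2(\Gamma;\mF_2\Gamma)$?

\end{document}
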